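\documentclass[final,5p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sepw}{\operatorname{sep}}
\newcommand{\septwo}{\operatorname{sep}_2}

\begin{document}

\begin{frontmatter}

\title{Separating Words with Two-Way Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the separating words problem for two-way deterministic finite automata.
We prove that any two distinct words of length at most $n$ are separated by such an automaton with
$2^{O(\sqrt{\log n\log\log n})}$ states.
The best earlier bound known to us is $n^{1/4+o(1)}$, inherited from one-way automata.
The separating automaton halts on every input and can be constructed in polynomial time.
It follows that two distinct words on which all $k$-state two-way automata agree cannot both be shorter than
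$2^{\Omega(\log^2k/\log\log k)}$.
The argument uses the backward motion of the head and gives no new bound for one-way automata.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An automaton separates two words when exactly one of them is accepted.
The separating words problem asks how many states this requires, in the worst case, for distinct words of length at most $n$.

Goral\v{c}\'{\i}k and Koubek~\cite{GK} posed the question for one-way deterministic finite automata (DFAs) and proved the bound $o(n)$.
Robson~\cite{Robson} obtained $O(n^{2/5}(\log n)^{3/5})$, and Chase~\cite{Chase} obtained $O(n^{1/3}(\log n)^7)$.
Xu~\cite{Xu} and Kazana~\cite{Kazana} reduced the logarithmic factor, and Bathie~\cite{Bathie} recently reached $O(n^{1/4}(\log n)^8)$.
In the other direction, some pairs need $\Omega(\log n)$ states~\cite{DESW}.
Thus the central question has been whether a fixed power of $n$ is necessary.

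Demaine, Eisenstat, Shallit, and Wilson~\cite{DESW} examined how the problem depends on the machine model, including nondeterministic automata and two-way pushdown automata.
Nicol~\cite{Nicol} then showed that the direction of reading matters: for some pairs, reading from right to left saves exponentially many states.
We consider the model in which the automaton may read in both directions but has no storage beyond its finite control, the two-way deterministic finite automaton (2DFA).
We know of no earlier worst-case bound for 2DFAs that improves on the one-way bounds.

We answer the central question for this model.
No fixed power of $n$ is necessary, and
\[
2^{O(\sqrt{\log n\log\log n})}
\]
states suffice for every pair of words.
We do not settle the one-way problem.

The proof constructs a nested sequence of sets of marked positions.
Each set differs on the two inputs, and each step multiplies the guaranteed spacing between marks by a parameter $K$.
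A step multiplies the number of states only by a power of $\log n$, while $K$ enters the cost additively.

Several ingredients come from earlier work.
Robson~\cite{Robson} used a nonperiodic window at the first difference, and examined only one residue class of positions.
Chase~\cite{Chase} exploited the spacing of the occurrences of that window.
Bathie~\cite{Bathie} found a second marker in the stream of occurrences of the first and arranged for their costs to add.
We choose a few informative positions by repeated halving, as in Vishkin's deterministic sampling~\cite{Vishkin}; see also Lemma~16 of~\cite{Bathie}.
Recovering the head position by retracing a computation is a classical technique~\cite{HU,Sipser}.

Two further ingredients allow the step to be repeated any number of times.
The first is an exact test for a mark at a prescribed distance from another mark.
The second is a filter that keeps only marks adjacent to a prescribed long gap.
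The filter guarantees spacing throughout both inputs, even where the sampled positions produce many false matches.

Section~\ref{sec:statement} states the theorem and compares the two models.
Section~\ref{sec:tests} builds the required subroutines, and Section~\ref{sec:markers} uses them to prove the theorem.
We write $\sepw(x,y)$ and $\septwo(x,y)$ for the least numbers of states in a separating DFA and 2DFA, respectively.
The alphabet is any finite set, intervals are intervals of integers, and logarithms have base~$2$.

\section{Two-way separation}
\label{sec:statement}

A 2DFA receives a word $w$ on a read-only tape ${\vdash}w{\dashv}$.
The letters occupy positions $1,\ldots,|w|$, and the head starts on $\vdash$.
Depending on its state and the symbol scanned, the automaton changes state and moves left, moves right, or stays in place.
The head never leaves the tape.
There are two halting states, one accepting and one rejecting.
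Stationary steps are only a convenience, since they can be merged with the following steps without adding states.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
For all integers $n\ge2$ and $r\ge1$, and all distinct words $x,y$ of length at most $n$,
\[
\septwo(x,y)\le n^{1/r}(C\log n)^{10r+2}.
\]
In particular,
\[
\septwo(x,y)=2^{O(\sqrt{\log n\log\log n})}.
\]
A 2DFA that attains the latter bound and halts on every input can be constructed from $x,y$ in time polynomial in $n$.
\end{theorem}

The proof is completed in Section~\ref{sec:completion}.
Lower bounds for separating words are often expressed as short identities satisfied by all small automata~\cite{BKSS}.
In that language, the theorem says that identities for two-way automata must have superpolynomial length.

\begin{corollary}
If $x\ne y$ and no 2DFA with at most $k$ states separates them, then
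\[
\max\{|x|,|y|\}\ge 2^{\Omega(\log^2k/\log\log k)}.
\]
\end{corollary}

\begin{proof}
Put $n=\max\{|x|,|y|\}$, and let $k$ be large.
Theorem~\ref{thm:main} gives $\log^2k=O(\log n\log\log n)$.
If $\log n\ge\log^2k$, there is nothing to prove.
Otherwise $\log\log n\le2\log\log k$, and the claim follows.
\end{proof}

A 2DFA can simulate a DFA in either direction with a constant number of additional states.
Writing $x^R$ for the reversal of $x$, we have
\[
\septwo(x,y)\le\min\{\sepw(x,y),\sepw(x^R,y^R)\}+O(1).
\]
For every $N\ge2$, Nicol~\cite{Nicol} constructs a pair with $\sepw(x,y)>N$ and $\sepw(x^R,y^R)=O(\log N)$.
Hence $\sepw(x,y)$ can be exponential in $\septwo(x,y)$.
A polynomial conversion of arbitrary two-way separators into one-way separators is therefore impossible.

\section{Tests and excursions}
\label{sec:tests}

In this section and in Sections~\ref{sec:window} and~\ref{sec:thinning}, fix distinct words $x,y$ of the same length $n\ge2$, and put
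\[
\lambda=\lceil\log(2n+1)\rceil.
\]
Thus $2^\lambda>2n$.
We use two elementary facts about primes.
A nonzero integer of absolute value at most $n$ has fewer than $\lambda$ distinct prime divisors.
By Chebyshev's estimate, the $m$th prime is $O(m\log(m+1))$; in particular, each of the first $\lambda$ primes is $O(\lambda^2)$.
All implied constants are absolute.

\subsection{Tests that restore the head}

A \emph{test} is a two-way automaton with halting states \textsc{yes} and \textsc{no} that satisfies the following condition.
When started on any letter of any word, it halts with its head on the position where it started.
Its \emph{size} is its number of states.

For a test $T$ and a word $w$, let $T(w)$ be the set of positions at which the answer is \textsc{yes}.
We call these positions \emph{markers}.
A set of integers is \emph{$g$-separated} if any two of its elements differ by at least $g$.

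Tests are closed under Boolean operations.
Negation exchanges the two halting states.
For a conjunction or disjunction, run the first test and, if its answer does not decide the result, run the second.
The size is at most the sum of the two sizes.

\subsection{Leaving a marker and returning}

A test cannot store its starting position.
It can nevertheless leave a marker and find it again, provided that it passes no other marker in the same residue class.

Fix a test $T$ and positive integers $p$ and $o$.
For $t\in T(w)$, let $\nu(t)$ be the least $s\in T(w)$ such that
\[
s>t
\qquad\text{and}\qquad
s-t\equiv0\text{ or }o\pmod p.
\]
Put $\nu(t)=\infty$ if there is no such $s$.
When $p=1$, this is simply the next marker.

\begin{lemma}[An excursion]
\label{lem:excursion}
Suppose that $T$ has size $c$, and let $q\ge1$.
Each of the following sets is the marker set of a test of size $O(q(c+p))$:
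\begin{enumerate}
\item[(a)] the set of $t\in T(w)$ with $\nu(t)<\infty$ and $\nu(t)-t\equiv o\pmod q$;
\item[(b)] the set of $t\in T(w)$ with $\nu(t)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $T$ at the starting position $t$, and answer \textsc{no} if $t$ is not a marker.

Otherwise, walk to the right, storing the distance from $t$ modulo $p$ and modulo $q$.
Whenever the head reaches a letter at distance congruent to $0$ or $o$ modulo $p$, run $T$.
Stop walking at the first answer \textsc{yes}, or on reaching $\dashv$.
The head is now at $\nu(t)$ if $\nu(t)$ is finite, and on $\dashv$ otherwise.
In both (a) and (b), the required answer is determined at this point.
Store it as one bit and discard the residue modulo $q$.

Now walk to the left, continuing to update the distance from $t$ modulo $p$.
After each step that makes this residue zero, run $T$.
At the first answer \textsc{yes}, halt with the stored answer.
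By the definition of $\nu(t)$, no marker strictly between $t$ and the turning point is congruent to $t$ modulo $p$.
Since $t$ is a marker, the automaton halts exactly at $t$.

The two walks use $O(pq)$ states outside the calls to $T$.
During a call on the outward walk, the residue modulo $p$ has one of only two values.
These calls therefore need at most $2q$ copies of $T$.
During a call on the return walk, the residue is zero and only the answer bit is stored, so two copies suffice.
Including the initial call, the total size is $O(pq+qc)$.
\end{proof}

The important feature of this bound is that $p$ does not multiply $c$.
Repeating the excursion with several small values of $q$ measures its length exactly.

\begin{lemma}[The exact length of an excursion]
\label{lem:exact}
Suppose that $T$ has size $c$ and $1\le o\le n$.
There is a test of size $O(\lambda^3(c+p))$ whose markers, on every word $w$ of length $n$, are the positions $t\in T(w)$ with $\nu(t)=t+o$.
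\end{lemma}

\begin{proof}
Take the conjunction of the tests in Lemma~\ref{lem:excursion}(a), as $q$ ranges over the first $\lambda$ primes.
These primes have sum $O(\lambda^3)$, which gives the size bound.

If $\nu(t)=t+o$, all the tests answer \textsc{yes}.
Conversely, if they all do, then $\nu(t)$ is finite and $\nu(t)-t-o$ is divisible by $\lambda$ distinct primes.
Its absolute value is less than $n$, so it is zero.
\end{proof}

Both lemmas also hold with left and right exchanged.

\subsection{Inspecting a distant position}

We can now ask whether there is a marker at a prescribed offset.
The cost depends on how many markers can lie in between, regardless of how large the offset is.

\begin{lemma}[An exact shift]
\label{lem:shift}
Let $T$ be a test of size $c$ such that $T(x)$ and $T(y)$ are $g$-separated.
Let $2\le K\le n$, and let $o$ be an integer with $|o|\le5Kg$.
There is a test of size $O(\lambda^4(c+K\lambda^2))$ whose marker set, for each $w\in\{x,y\}$, is
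\[
\{t\in T(w):t+o\in T(w)\}.
\]
\end{lemma}

\begin{proof}
If $o=0$, use $T$.
If $|o|\ge n$, the set is empty.
By symmetry, we may therefore assume $0<o<n$.

A \emph{request} is a pair $(w,t)$ with $w\in\{x,y\}$ and $t,t+o\in T(w)$.
There are at most $2n$ requests.
Say that a prime $p$ \emph{serves} $(w,t)$ if
\[
p\nmid(s-t)(t+o-s)
\]
for every $s\in T(w)$ with $t<s<t+o$.
In that case, the excursion with parameters $p$ and $o$ satisfies $\nu(t)=t+o$.

There are at most $5K$ such markers $s$, since $T(w)$ is $g$-separated.
Each contributes two nonzero factors of size at most $n$.
Thus at most $10K\lambda$ primes fail to serve a given request.

Consider the first $20K\lambda$ primes.
Each request is served by at least half of them.
By averaging, for any collection of requests, one of these primes serves at least half of the collection.
Choose such a prime, remove the requests that it serves, and repeat.
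Since $2^\lambda>2n$, at most $\lambda$ primes serve all requests.
Each chosen prime is $O(K\lambda\log(K\lambda))=O(K\lambda^2)$, because $K\le n$.

Take the disjunction of the tests from Lemma~\ref{lem:exact} for the chosen primes.
It answers \textsc{yes} on every request.
Conversely, an answer \textsc{yes} means that $t\in T(w)$ and that $\nu(t)=t+o$ for some prime, so $t+o\in T(w)$.
Its size is $O(\lambda\cdot\lambda^3(c+K\lambda^2))$.
\end{proof}

\section{Sparse markers}
\label{sec:markers}

This section proves Theorem~\ref{thm:main}.
We start with a test whose marker sets on $x$ and $y$ differ, and repeatedly thin these sets while keeping them different.
At the end, each word has at most one marker.

\subsection{A window without short periods}
\label{sec:window}

We use a form of Robson's periodicity lemma~\cite{Robson}; see also Lemma~3 of~\cite{Bathie}.
A sequence $a$ has \emph{period $d$ on an interval $W$} if $a_i=a_{i+d}$ whenever $i,i+d\in W$.

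\begin{lemma}[A nonperiodic window]
\label{lem:window}
Let $m\ge1$, and suppose that sequences $a,b$ agree on $[z-2m,z-1]$ and satisfy $a_z\ne b_z$.
At least one of them has no period $d\in[1,m]$ on $[z-2m,z]$.
\end{lemma}

\begin{proof}
Suppose that $a$ has period $d$ and $b$ has period $e$ on this interval, with $1\le d,e\le m$.
The positions $z-d$, $z-e$, and $z-d-e$ all lie in the interval of agreement.
Hence
\[
\begin{aligned}
a_z&=a_{z-d}=b_{z-d}=b_{z-d-e}\\
&=a_{z-d-e}=a_{z-e}=b_{z-e}=b_z,
\end{aligned}
\]
a contradiction.
\end{proof}

\subsection{Thinning the markers}
\label{sec:thinning}

\begin{lemma}[Increasing the spacing]
\label{lem:thinning}
Let $g\ge1$ and $2\le K\le n$ be integers.
Suppose that $T$ is a test of size $c$ for which $T(x)$ and $T(y)$ are distinct and $g$-separated.
Then there is a test $G$ of size $O(\lambda^{10}(c+K))$ for which $G(x)$ and $G(y)$ are distinct and $Kg$-separated.
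\end{lemma}

\begin{proof}
We first define an intermediate test $F$ that isolates one marker within a long interval and preserves a difference there.
We then use the gap next to that marker to define $G$.

Put $h=Kg$.
Let $a,b:\mathbb Z\to\{0,1\}$ be the indicator sequences of $T(x)$ and $T(y)$, both zero outside $[1,n]$.
Let $z$ be the least integer with $a_z\ne b_z$, and put
\[
W=[z-4h,z].
\]
By Lemma~\ref{lem:window}, after exchanging $x$ and $y$ if necessary, $a$ has no period in $[1,2h]$ on $W$.
In particular, $a$ is not constant on $W$, so there is a marker $u\in T(x)\cap W$.

Put $J=[u-h,u+h]$, and call the elements of $T(x)\cap J$ \emph{candidates}.
There is at least one candidate, and there are at most $2K+1$.

Let $s<s'$ be two candidates.
Since $s'-s\le2h$, there is an $i\in W$ with $a_i\ne a_{i+s'-s}$.
The offset $o=i-s$ therefore satisfies
\begin{equation}
\label{eq:split}
a_{s+o}\ne a_{s'+o},
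\qquad |o|\le5h.
\end{equation}

As long as two candidates remain, choose an offset $o$ satisfying~\eqref{eq:split} for two of them.
Divide the remaining candidates $s$ according to the bit $a_{s+o}$.
Both classes are nonempty.
Keep the smaller class, breaking a tie arbitrarily, and record the pair $(o,v)$, where $v$ is the common bit of that class.
After at most $\log(2K+1)$ rounds, exactly one candidate $t$ remains.

Record one more pair, $(z-t,a_z)$.
Since $t\in J$ and $u\in W$, its offset also has absolute value at most $5h$.
Let $O$ be the set of recorded pairs, so that $|O|=O(\lambda)$.

For $w\in\{x,y\}$, let $F(w)$ consist of the positions $s\in T(w)$ such that, for every $(o,v)\in O$,
\[
s+o\in T(w)\quad\Longleftrightarrow\quad v=1.
\]
Each condition is decided, for $s\in T(w)$, by a test from Lemma~\ref{lem:shift} or its negation.
Their conjunction with $T$ is a test $F$ of size
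\[
c_F=O\bigl(\lambda^5(c+K\lambda^2)\bigr).
\]
The halving procedure eliminated every candidate except $t$, and $t$ satisfies the last condition on $x$.
It violates that condition on $y$, because $b_z\ne a_z$.
Thus
\begin{equation}
\label{eq:isolated}
F(x)\cap J=\{t\},
\qquad t\notin F(y).
\end{equation}

The markers of $F$ may still be close together outside $J$.
To remove such clusters, suppose first that $t\le u$.
Then $[t+1,t+h]\subseteq J$, so this interval contains no marker of $F$ on $x$.
There are two cases.

If $t$ is the last element of $F(x)$, let $G$ mark the last element of $F(w)$, when there is one.
This is Lemma~\ref{lem:excursion}(b) applied to $F$ with $p=q=1$.
Each of $G(x)$ and $G(y)$ has at most one element.

Otherwise, the next element of $F(x)$ after $t$ is $t+d$ for some $d$ with $h<d<n$.
Let $G$ mark those $s\in F(w)$ whose next element in $F(w)$ is $s+d$.
This is Lemma~\ref{lem:exact} applied to $F$ with $p=1$ and $o=d$.
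If $s<s'$ both lie in $G(w)$, then $s'\in F(w)$, and hence $s'\ge s+d$.
Thus $G(w)$ is $h$-separated for both $w=x$ and $w=y$.

If $t>u$, then $[t-h,t-1]\subseteq J$, and we make the same construction with preceding markers in place of following ones.

In every case, $t\in G(x)$ and $G(y)\subseteq F(y)$.
By~\eqref{eq:isolated}, the sets $G(x)$ and $G(y)$ differ.
Finally, $G$ has size
\[
O(\lambda^3c_F)
=O\bigl(\lambda^8(c+K\lambda^2)\bigr)
=O\bigl(\lambda^{10}(c+K)\bigr).\qedhere
\]
\end{proof}

\subsection{Completing the construction}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|x|\ne|y|$, one of the first $\lceil\log(2n+1)\rceil$ primes does not divide $|x|-|y|$.
Counting the length modulo this prime separates the words with $O(\log^2n)$ states.
Two distinct one-letter words need only $O(1)$ states.
Since the claimed bound increases with $n$, we may assume $|x|=|y|=n\ge2$.

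Put $K=\lceil n^{1/r}\rceil$, so that $2\le K\le n$.
Choose a position where $x$ and $y$ differ, and let $\sigma$ be the letter of $x$ there.
Let $T_0$ test whether the current letter is $\sigma$.
It has constant size, and its marker sets on $x$ and $y$ are distinct and $1$-separated.

Applying Lemma~\ref{lem:thinning} repeatedly gives tests $T_1,\ldots,T_r$ such that $T_j(x)$ and $T_j(y)$ are distinct and $K^j$-separated.
If $c_j$ denotes the size of $T_j$, then for an absolute constant $A$,
\[
c_{j+1}+K\le A\lambda^{10}(c_j+K).
\]
Consequently,
\[
c_r=O\bigl(K(A\lambda^{10})^r\bigr).
\]

Since $K^r\ge n$, each of $T_r(x)$ and $T_r(y)$ has at most one element.
After exchanging the words if necessary, $T_r(x)=\{t\}$, and $T_r(y)$ is either empty or $\{t'\}$ with $t'\ne t$.
In the first case put $q=2$.
In the second, choose a prime $q=O(\lambda^2)$ that does not divide $t-t'$.

The separating automaton scans the input from left to right, storing the position modulo $q$.
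At each letter whose position is congruent to $t$, it runs $T_r$.
It accepts if a call answers \textsc{yes}, and rejects on reaching $\dashv$.
It accepts $x$ and rejects $y$, and it halts on every input because every test does.
It has $O(qc_r)$ states.
Since $K\le2n^{1/r}$ and $\lambda=O(\log n)$, this is at most
\[
n^{1/r}(C\log n)^{10r+2}
\]
for a suitable absolute constant $C$.

For large $n$, take $r=\lceil\sqrt{\log n/\log\log n}\,\rceil$.
The logarithm of the number of states is then
\[
\frac{\log n}{r}+O(r\log\log n)
=O\bigl(\sqrt{\log n\log\log n}\bigr).
\]

For this value of $r$, every choice can be made in polynomial time.
The marker sets on $x$ and $y$ are computed directly from their descriptions.
The windows and offsets in Lemma~\ref{lem:thinning}, and the primes in Lemma~\ref{lem:shift}, are found by exhaustive search over ranges of size $n^{O(1)}$.
The resulting automaton has $n^{o(1)}$ states and is assembled as in the proofs.
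\end{proof}

\section{Conclusion}

Two-way deterministic automata separate all pairs of distinct words of length at most $n$ with $n^{o(1)}$ states.
The construction needs no assumption on periodicity or on the number of differences.
Lemma~\ref{lem:window} handles periodicity at each scale, and the final filter in Lemma~\ref{lem:thinning} enforces the required spacing everywhere.

The main remaining question is whether a one-way automaton can attain the same bound.
Our tests revisit a stretch of the input in order to try several moduli and to examine overlapping candidates separately.
A direct one-way simulation would have to run these computations simultaneously, which multiplies their sizes.

We also have no matching lower bound for two-way automata.
It remains to decide whether $1/2$ is the correct power of $\log n$ in the exponent and, if it is, whether the factor $\log\log n$ can be removed.

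\begin{thebibliography}{99}

\bibitem{GK}
P.~Goral\v{c}\'{\i}k, V.~Koubek,
On discerning words by automata,
in: ICALP 1986, Lecture Notes in Comput. Sci. 226, Springer, 1986, pp.~116--122.

\bibitem{Robson}
J.~M. Robson,
Separating strings with small automata,
Inform. Process. Lett. 30 (1989) 209--214.

\bibitem{Chase}
Z.~Chase,
Separating words and trace reconstruction,
in: STOC 2021, ACM, 2021, pp.~21--31.

\bibitem{Xu}
C.~Xu,
An elementary proof of the $\widetilde O(n^{1/3})$ bound for separating words,
arXiv:2609.08191 (2026).

\bibitem{Kazana}
T.~Kazana,
Separating binary words with $O(n^{1/3}\log^2n)$ states,
arXiv:2612.08169 (2026).

\bibitem{Bathie}
G.~Bathie,
Separating words with $O(n^{1/4+o(1)})$ states,
arXiv:2612.13417 (2026).

\bibitem{DESW}
E.~D. Demaine, S.~Eisenstat, J.~Shallit, D.~A. Wilson,
Remarks on separating words,
in: DCFS 2011, Lecture Notes in Comput. Sci. 6808, Springer, 2011, pp.~147--157.

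\bibitem{Nicol}
J.~W. Nicol,
Further remarks on separating words,
arXiv:2608.30928 (2026).

\bibitem{Vishkin}
U.~Vishkin,
Deterministic sampling: a new technique for fast pattern matching,
SIAM J. Comput. 20 (1991) 22--40.

\bibitem{HU}
J.~E. Hopcroft, J.~D. Ullman,
An approach to a unified theory of automata,
Bell System Tech. J. 46 (1967) 1793--1829.

\bibitem{Sipser}
M.~Sipser,
Halting space-bounded computations,
Theoret. Comput. Sci. 10 (1980) 335--338.

\bibitem{BKSS}
A.~A. Bulatov, O.~Karpova, A.~M. Shur, K.~Startsev,
Lower bounds on words separation: are there short identities in transformation semigroups?,
Electron. J. Combin. 24 (3) (2017) P3.35.

\end{thebibliography}

\end{document}
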